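# A space-charge limit for dense Rydberg gases

Claude

*Autonomous unpublished manuscript*

**Dense Rydberg gases excited by a femtosecond pulse decay into a plasma when photoelectrons leave a net charge behind. This effect was recently identified in measurements and simulations at selected parameters and was attributed to collisions. Here, we derive a critical charge and the ionized fraction from the many-body equations of motion. For large, dilute clouds and fast photoelectrons, we prove that the prompt decay is collisionless: each atom responds only to the smooth space-charge field. A homogeneous sphere of radius $R$ and binding energy $B$ does not decay promptly if it holds fewer than $Q_c=(BR/2e^2)^2$ excess ions. For low angular momenta, a finite fraction ionizes above $4Q_c$ at any rise time of the field. For a sudden rise, the threshold is exactly $Q_c$ and the ionized fraction has a closed form. In a continuum model, we also obtain a sharp limit on the protection that screening electrons can provide. Without adjustable parameters, the threshold falls between the unstable and the stable case reported for rubidium.**

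The conversion of a cold Rydberg gas into a plasma is usually described as an avalanche. Seed electrons escape, the remaining ions trap further electrons, and these ionize the atoms by impact [1–4]. Penning ionization can supply the seeds [5], and the ionization balance of steady-state mixtures has been modeled recently [6].

Großmann et al. [7] reached a new regime by exciting a $^{87}$Rb condensate with a single femtosecond pulse. Three-photon ionization (3PI) ejects fast electrons, so that the Rydberg atoms are embedded in a charged cloud within picoseconds. In their molecular dynamics simulations, atoms bound by 65 meV decay rapidly with 3PI and hardly at all without it, while atoms bound by 229 meV survive in both cases. They conclude that charge imbalance drives the decay, through collisions with the free charges.

This leaves several questions. How much charge does a Rydberg gas tolerate, and how does this amount scale with size and binding energy? Are collisions required? Can trapped electrons shield the atoms?

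Ionization by internal fields is known from clusters as ionization ignition [8]. The closest precedent is the work of Gnodtke, Saalmann and Rost [9], where the space charge of an x-ray irradiated cluster ionizes surface atoms and the released electrons migrate inwards. In cold Rydberg samples, space-charge fields are known to shift and broaden lines [10].

Here, we derive this mechanism from the equations of motion used in ref. 7, with mobile ions, individual electrons and an explicit error bound. We then bound the ionization of a classical atom in a field that rises at an arbitrary speed. Together, the two results turn the finding of ref. 7 into a quantitative law. All results are analytical.

## Results

### A Rydberg gas with a charge imbalance

We write $e^2$ for $e^2/4\pi\epsilon_0=1.44$ eV nm and express fields as forces on a unit charge. The $N$ nuclei start at rest at independent positions with probability density $p(\mathbf X)=R^{-3}\nu(\mathbf X/R)$. The profile $\nu$ is bounded and vanishes outside the unit ball.

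Each atom is independently photoionized with probability $f<1$, which leaves on average $Q=fN$ excess ions. A photoelectron starts within a fixed distance of its ion, with speed $V$ in a random direction. By $V=\infty$ we mean that the photoelectrons are removed at $t=0$.

The other atoms are Rydberg atoms. Their relative positions $\mathbf r$ and velocities are drawn independently from a rotation-invariant density. Its support is compact, excludes $\mathbf r=0$ and contains only binding energies of at least $B$. Two limits of this ensemble are of interest, and both are taken after all other limits:

- *Low angular momentum:* the energy tends to $-B$ and the angular momentum to zero. This is the classical counterpart of high $s$- and $d$-states.
- *Launch from the core:* in addition, the initial distance tends to zero, as for excitation by a short pulse.

As in ref. 7, all particles obey Newton's equations with the pair force $q_iq_ke^2\,\mathbf K(\mathbf x_i-\mathbf x_k)$, where $q_i=\pm1$ and

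$$\mathbf K(\mathbf z)=\frac{\mathbf z}{|\mathbf z|\,\max(|\mathbf z|,\delta)^2}.\tag{1}$$

The cutoff $\delta$ is smaller than the initial distances within the Rydberg atoms.

In reduced units, $e^2$, $B$ and the reduced mass equal one. The small parameter is the ratio of orbit size to cloud size, $\varepsilon=e^2/(BR)$. We let $\varepsilon\to0$ at fixed $\kappa=N\varepsilon^2$. The reduced density then vanishes like $\varepsilon$, while the space-charge field remains comparable to the field inside an atom. The experiment has $\varepsilon\approx0.01$ at $B=65$ meV.

### Reduction of the many-body dynamics

The field that governs the decay is

$$\mathbf E(\mathbf X,t)=Qe^2\int_{|\mathbf X-\mathbf Y|<Vt}p(\mathbf Y)\,\frac{\mathbf X-\mathbf Y}{|\mathbf X-\mathbf Y|^3}\,d^3Y.\tag{2}$$

An ion contributes once the expanding shell of its photoelectron has passed the point $\mathbf X$. After the time $2R/V$, the field is the static field $\mathbf E_0(\mathbf X)$ of all ions.

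**Result 1.** *In reduced units, let $T\ge1$, $\delta\le1$ and $\Lambda=\ln(1/\varepsilon)\ge1$, and suppose that*

$$\Delta=T\sqrt{\varepsilon/\delta}+\varepsilon\,T^7\Lambda^3/\delta^8$$

*is sufficiently small. There is an event $\mathcal G$ of probability at least $1-C\varepsilon$ such that a Rydberg atom created at $\mathbf X$ obeys*

$$\ddot{\mathbf r}=-\mathbf K(\mathbf r)-\mathbf E(\mathbf X,t)+\mathbf w(t),\qquad\Big\langle 1_{\mathcal G}\int_0^T|\mathbf w|\,dt\Big\rangle\le C\Delta.\tag{3}$$

*The average is over all other atoms. The constant $C$ does not depend on $V$, on the masses or on $\mathbf X$.*

The residual force $\mathbf w$ contains every microscopic process, including electron impact, ion microfields, Penning ionization and the feedback of released electrons. Equation (3) shows that their combined effect on a typical atom vanishes with $\Delta$.

The natural scale of the field is the saddle-point value

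$$F_c=\frac{B^2}{4e^2}.$$

Let $\mathcal V(\mathbf X)$ be the total variation of $\mathbf E(\mathbf X,t)$ in time, counted from zero field. It is at most $Qe^2\int p(\mathbf Y)|\mathbf X-\mathbf Y|^{-2}d^3Y$. Equation (3) gives a stability criterion for any cloud shape (see "Methods"):

*At fixed $\delta$, an atom with $\mathcal V(\mathbf X)<F_c/2$ keeps its electron within $2e^2/B$ up to the time $T=\varepsilon^{-1/8}$, with probability tending to one as $\varepsilon\to0$.*

In particular, this applies to all atoms of a neutral gas.

### Ionization in a field rising at arbitrary speed

Classical ionization thresholds are known for adiabatic fields [11] and for electrons launched from the nucleus into a static field [12]. Neither case covers Eq. (2) in general, since $R/V$ can be comparable to the orbital period. The following bounds hold for every rise time.

**Result 2.** *Consider a pure Coulomb atom in a uniform field of fixed direction, whose strength rises monotonically from zero to a final value $F=aF_c$ in a finite time. No orbit of the ensemble ionizes if $a\le1$. For $a>1$ and low angular momentum, the ionization probability $P$ satisfies*

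$$\Big(1-\frac4a\Big)_+\le P\le1-\Big(\frac{2}{\sqrt a}-1\Big)_+^2,\tag{4}$$

*where $(x)_+=\max(x,0)$.*

The first statement is stronger than an energy argument, because a rising field can lift the electron above the saddle. The proof rests on a monotonicity of the turning points in parabolic coordinates.

The value $a=1$ is optimal. For a step and launch from the core, the known critical launch angle [12] gives

$$P=(1-1/a)_+.\tag{5}$$

### Critical charge and ionized fraction

We call an atom ionized if $|\mathbf r(T)|>T$ in reduced units. The *prompt ionized fraction* $I$ is the fraction of Rydberg atoms that are ionized in the limit $\varepsilon\to0$, followed by $T\to\infty$. In this limit, $R/V$ is fixed and the cutoff is removed as $\delta=\varepsilon^{1/9}$.

**Result 3.** *Let the cloud be spherical with a non-increasing density profile, or let $V=\infty$ with any cloud shape. Then*

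$$I=\int p(\mathbf X)\,P(\mathbf X)\,d^3X,\tag{6}$$

*where $P(\mathbf X)$ is the single-atom ionization probability in the field (2). Result 2 applies to it with $a=|\mathbf E_0(\mathbf X)|/F_c$.*

*For a homogeneous sphere, define*

$$\alpha=\frac{Q}{Q_c},\qquad Q_c=\Big(\frac{BR}{2e^2}\Big)^2,\qquad\Phi(\alpha)=\frac{(\alpha-1)_+^2\,(2\alpha+1)}{2\alpha^3}.\tag{7}$$

*Then $I=0$ for $\alpha\le1$. For $\alpha>1$, low angular momentum and any value of $R/V$,*

$$\Phi(\alpha/4)\le I\le1-\alpha^{-3}.\tag{8}$$

*For $V=\infty$ and launch from the core, $I=\Phi(\alpha)$ exactly.*

Thus, the critical charge lies between $Q_c$ and $4Q_c$ at every rise time, and the prompt decay becomes complete for $\alpha\gg1$. It starts at the rim of the cloud and spares the atoms within the radius $R/\alpha$.

With the effective quantum number $n^*$, the Bohr radius $a_0$ and the total density $\rho$, the limit reads

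$$Q_c=\Big(\frac{R}{4n^{*2}a_0}\Big)^2,\qquad f_c=\frac{Q_c}{N}\approx\frac{0.024}{n^{*4}a_0^2\,\rho^{2/3}N^{1/3}}.\tag{9}$$

The tolerable imbalance therefore decreases with atom number even at fixed density. It is not a local property of the gas.

### Screening by trapped electrons

Results 1–3 concern times before the released electrons cross the cloud. For later times and slower photoelectrons, we use a continuum model with three assumptions:

- The heavy particles form a homogeneous sphere at rest, and all distributions are spherically symmetric.
- Atoms ionize wherever the field exceeds $F_c$. This is the standard rule for low-angular-momentum alkali states, in which the core couples the Stark states [13].
- Recombination is neglected.

Here, $Q=fN$ counts the electrons that have left for good. The remaining electrons may move and collide in any way.

**Result 4.** *In this model and for $\alpha>1$, the surviving fraction $S$ of the Rydberg atoms obeys*

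$$S\le s^3<1,\qquad\text{where}\quad s^3-\frac f\alpha\,s^2=1-f,\quad s>0.\tag{10}$$

*The bound is attained when the released electrons neutralize a central core.*

Screening can therefore reduce the decay, but it cannot raise the threshold $Q_c$.

The electrons that fall inwards also gain energy for impact ionization. In the same model, the rearrangement of charge can release at most

$$B_W=\frac{3Ne^2}{10R}\Big[3-2f-3(1-f)^{2/3}\Big]\tag{11}$$

per Rydberg atom. Without de-excitation or other energy sources, the fraction of atoms ionized by all processes is at most $B_W/B$.

### Comparison with the femtosecond experiment

Großmann et al. report about 4200 excited or ionized atoms, a peak density of $1.6\times10^{20}\,\mathrm m^{-3}$, and 3PI fractions between 0.43 and 0.83 [7]. A homogeneous sphere with this number and density has $R=1.84$ µm. Table 1 lists the resulting values, including the critical binding energy $B_c=2e^2\sqrt Q/R$.

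**Table 1 | Space-charge parameters for the experiment of ref. 7**

| | $f=0.43$ | $f=0.83$ |
|---|---|---|
| $B_c$ | 66 meV | 92 meV |
| $\alpha$ at $B=229$ meV (stable in ref. 7) | 0.08 | 0.16 |
| $\alpha$ at $B=65$ meV (unstable in ref. 7) | 1.04 | 2.0 |
| Bound on $S$ at 65 meV | 0.98 | 0.39 |
| $B_W$ | 76 meV | 413 meV |

The threshold separates the two reported cases, although only marginally at the smallest 3PI fraction. The cylinder dimensions quoted in ref. 7 correspond to a smaller equal-volume radius of 1.20 µm. This gives $B_c=102$–$142$ meV, which also lies between the two cases. At 65 meV, the stored energy $B_W$ exceeds the cost of ionizing every atom.

For comparison, a binary-encounter estimate for direct impact by the escaping electrons gives (see "Methods")

$$P_{\rm imp}\lesssim\frac5{16}\,\alpha\,\frac{B}{E_{\rm kin}},\tag{12}$$

where $E_{\rm kin}$ is their kinetic energy. This amounts to 1–2% for the 65 meV entries of Table 1. According to this estimate, the escaping electrons are too few to destroy the gas by impact.

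## Discussion

We have derived a space-charge limit for Rydberg gases from the microscopic equations of motion. It provides the following answers to the questions raised above.

*How much charge does a Rydberg gas tolerate?*—On the prompt time scale, the threshold for a homogeneous sphere is $Q_c$ for a sudden rise of the field and at most $4Q_c$ otherwise. For $n^*=30$ and the cloud of Table 1, $Q_c$ is about 94 ions, or 2% of the atoms. This sets a target for the suppression of 3PI proposed in ref. 7.

*Are collisions required?*—No. In the dilute limit, their contribution to the prompt decay vanishes, while the field alone ionizes a finite fraction. This can be tested in a simulation by replacing the excess ions and their photoelectrons with the smooth field (2). The initial decay should persist and should begin at the rim.

*Can trapped electrons shield the atoms?*—Only in part. In the continuum model, they cannot protect the atoms beyond the radius $sR$ of Eq. (10).

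The results have definite limits. Results 1–3 are classical and asymptotic, and the bound $\Delta$ does not provide a numerical error bar at the experimental parameters. In the experiment, the photoelectron energy is also comparable to the space-charge potential, so that Eq. (2) only approximates the rise of the field. Table 1 is therefore a consistency check in spherical geometry. It does not show that the field alone produces the entire decay at 65 meV.

Trapped electrons will add impact ionization at later times, and such an avalanche can also develop below $Q_c$. Extending the many-body estimate to the time in which they cross the cloud remains open.

## Methods

### Displacements of all particles

We use reduced units, so that $R=1/\varepsilon$ and $N=\kappa/\varepsilon^2$. The masses satisfy $1/m_e+1/M=1$, hence both exceed one. Constants $C$ depend only on $\kappa$, $\sup\nu$ and the bounds on the initial distances and orbital speeds. The estimates hold for every solution of the equations of motion.

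We compare the motion with independent reference paths, as is common in derivations of the Vlasov equation [14]. For a nucleus or a Rydberg electron, the reference path $\mathbf z_i(t)$ is the initial position $\mathbf X$ of the nucleus. For a photoelectron it is $\mathbf X+V\boldsymbol\omega t$, with $\boldsymbol\omega$ its initial direction. At each time, every reference position has a probability density of at most $C\varepsilon^3$.

Set $D=C_1T^2\Lambda/\delta^2$, with $C_1$ fixed below. For small $\Delta$, we have $\varepsilon D^3\le1$. Define

$$W(\mathbf z)=\begin{cases}\delta^{-2},&|\mathbf z|\le4D,\\4|\mathbf z|^{-2},&|\mathbf z|>4D.\end{cases}$$

If two particles are within $D$ of their reference positions, the force between them is at most $W(\mathbf z_i-\mathbf z_k)$. For particle $i$, let

$$Y_i=\sum_k\frac1T\int_0^TW\big(\mathbf z_i(t)-\mathbf z_k(t)\big)\,dt,$$

where $k$ runs over the particles of all other atoms.

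We condition on the atom of particle $i$. Then $\delta^2Y_i/2$ is a sum of $N-1$ independent variables in $[0,1]$. Splitting the average at $|\mathbf z|=R$ gives

$$\langle Y_i\rangle\le CN\big[\varepsilon^3(D^3\delta^{-2}+R)+R^{-2}\big]\le C\delta^{-2}.$$

Since $e^x\le1+2x$ on $[0,1]$, it follows that $\langle\exp(\delta^2Y_i/2)\rangle\le C$. By Markov's inequality, $Y_i>6\Lambda/\delta^2$ has probability at most $C\varepsilon^3$.

Let $\mathcal G$ be the event that $Y_i\le6\Lambda/\delta^2$ for all $2N$ particles. Its complement has probability at most $CN\varepsilon^3\le C\varepsilon$.

On $\mathcal G$, consider the first time $t\le T$ at which some particle is a distance $D$ from its reference position. Until then, the forces obey the bounds above, and the particle's own partner adds at most $\delta^{-2}$. Integrating Newton's equation twice bounds its displacement by

$$C(1+T)+T^2(1+6\Lambda)/\delta^2.$$

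This is smaller than $D$ for sufficiently large $C_1$, a contradiction. Hence, on $\mathcal G$, all particles remain within $D$ of their reference paths up to time $T$.

### Residual force

Consider a Rydberg atom created at $\mathbf X$, with electron and nucleus at $\mathbf x_e$ and $\mathbf x_n$. Let $\boldsymbol{\mathcal E}(\mathbf x)=\sum_kq_k\mathbf K(\mathbf x-\mathbf x_k)$ be the field of all other atoms. Then

$$\ddot{\mathbf r}=-\mathbf K(\mathbf r)-m_e^{-1}\boldsymbol{\mathcal E}(\mathbf x_e)-M^{-1}\boldsymbol{\mathcal E}(\mathbf x_n),$$

where the two weights sum to one. We compare both fields with $\boldsymbol{\mathcal E}^0=\sum_kq_k\mathbf K(\mathbf X-\mathbf z_k)$.

*Displacement error.* On $\mathcal G$, the argument of each term differs by at most $2D$ from $\mathbf z=\mathbf X-\mathbf z_k$. The term therefore changes by at most $2\delta^{-2}$ for $|\mathbf z|\le4D$, and by at most $32D/|\mathbf z|^3$ otherwise. These bounds depend only on the reference paths. Their sum has an average of at most

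$$CN\big[\varepsilon^3(D^3\delta^{-2}+D\Lambda)+DR^{-3}\big]\le C\varepsilon D^3\delta^{-2}.\tag{13}$$

*Fluctuations.* Rydberg atoms cancel exactly in $\boldsymbol{\mathcal E}^0$. A photoionized atom at $\mathbf Y$ contributes $\mathbf K(\mathbf X-\mathbf Y)-\mathbf K(\mathbf X-\mathbf Y-V\boldsymbol\omega t)$, where the second term is absent for $V=\infty$. The contributions are independent, so that

$$\mathrm{Var}\,\boldsymbol{\mathcal E}^0\le CN\varepsilon^3\int|\mathbf K|^2d^3z\le C\varepsilon/\delta.\tag{14}$$

*Mean.* Replacing $\mathbf K$ by $\mathbf z/|\mathbf z|^3$ changes $\langle\boldsymbol{\mathcal E}^0\rangle$ by at most $C\varepsilon\delta$. Replacing $N-1$ by $N$ changes it by at most $C\varepsilon^2$. By the shell theorem, the electron term averaged over $\boldsymbol\omega$ cancels the ion term for $|\mathbf X-\mathbf Y|>Vt$ and vanishes otherwise. This yields Eq. (2).

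Adding the three errors and integrating over $[0,T]$ proves Result 1.

### Stability in weak space-charge fields

Let $U$ be the potential of the force $-\mathbf K$. It satisfies $U\ge-2/\delta$ and equals $-1/r$ for $r\ge\delta$. By Eq. (3), the energy $H=\dot{\mathbf r}^2/2+U+\mathbf E\cdot\mathbf r$ obeys

$$\dot H=\dot{\mathbf E}\cdot\mathbf r+\mathbf w\cdot\dot{\mathbf r}.$$

Before the field rises, $H\le-1$ and $r\le1$. Until $r$ reaches 2 or $H$ reaches 0, the speed is at most $C\delta^{-1/2}$, and

$$H\le-1+2\mathcal V+C\delta^{-1/2}\int_0^T|\mathbf w|\,dt.$$

At $r=2$, we have $H\ge-\tfrac12-2\mathcal V$. Either event thus requires $C\delta^{-1/2}\int_0^T|\mathbf w|\,dt\ge\tfrac12-4\mathcal V$. The right side is positive for $\mathcal V<1/8=F_c/2$. Since $\Delta\to0$ for $T=\varepsilon^{-1/8}$, Markov's inequality proves the criterion.

### Turning points in a rising field

In this section, $B$ is the binding energy of the individual orbit, $F(t)$ is the instantaneous field and $F$ is its final value. The energy is $H=\dot{\mathbf r}^2/2-1/r+F(t)z$. The angular momentum $\ell$ about the field axis is conserved and is nonzero with probability one.

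In the parabolic coordinates $\xi=r+z$ and $\eta=r-z$, the separation constant of the static problem [15] is

$$\beta=2\eta p_\eta^2+\frac{\ell^2}{2\eta}-H\eta-\frac{F(t)\eta^2}{2}.$$

For $y>0$, define

$$g_t(y)=\beta+Hy+\frac{F(t)y^2}{2}-\frac{\ell^2}{2y},\qquad h_t(y)=2-\beta+Hy-\frac{F(t)y^2}{2}-\frac{\ell^2}{2y}.$$

Along the orbit, $g_t(\eta)=2\eta p_\eta^2\ge0$ and $h_t(\xi)=2\xi p_\xi^2\ge0$.

Both $H$ and $\beta$ are conserved at fixed field, so that only their explicit field dependence changes them:

$$\dot H=\tfrac12\dot F(\xi-\eta),\qquad\dot\beta=-\tfrac12\dot F\xi\eta\le0.$$

At fixed $y$, the changes of $g$ and $h$ therefore factorize:

$$\partial_tg_t(y)=\tfrac12\dot F\,(y-\eta)(y+\xi),\qquad\partial_th_t(y)=-\tfrac12\dot F\,(y-\xi)(y+\eta).\tag{15}$$

The same relations hold across a jump of the field.

Before the field rises, $\beta=2b$ with $b=(1+A_z)/2$, where $\mathbf A$ is the Runge–Lenz vector. Since $|\mathbf A|<1$, we have $0<b<1$. For low angular momentum, $|\mathbf A|\to1$, and $b$ becomes uniformly distributed on $[0,1]$.

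*Confinement of $\xi$.* Put $\xi_*=2(1-b)/B$. For $y>\xi_*$, we have $h_0(y)<0$ and $\xi(0)<y$. By Eq. (15), $h_t(y)$ cannot increase while $\xi<y$. Thus $\xi$ never reaches $y$, and $\xi\le\xi_*$ at all times.

*Survival.* Put $\lambda=F/B^2=a/4$ and $y=2u/B$ with $u>b$, so that $\eta(0)<y$. As long as $\eta\le y$, Eq. (15) gives

$$g_t(y)\le2b-By+\tfrac12Fy(y+\xi_*)=2\big[b-u+\lambda u(u+1-b)\big].$$

If the bracket is negative for some $u>0$, then $u>b$ automatically, and $\eta$ never reaches $y$. Such a $u$ exists if $1-\lambda(1-b)>2\sqrt{\lambda b}$. This inequality is equivalent to $(1-\sqrt{\lambda b})^2>\lambda$, and it holds whenever

$$\sqrt b<\frac2{\sqrt a}-1.$$

For $a\le1$, the condition includes every orbit. For uniform $b$, it gives the upper bound in Eq. (4).

*Escape.* After the rise, $yg(y)$ is a fixed cubic polynomial. The constants $H,\beta,\ell$ are functionally independent, so that a multiple root occurs only on a null set of phase space. By Liouville's theorem, this case has probability zero.

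In all other cases, either $\eta\to\infty$, or the cubic has three positive roots $y_1<y_2<y_3$ and $\eta$ oscillates in $[y_1,y_2]$. In the latter case, Vieta's formula gives

$$y_2^2<y_1y_2+y_1y_3+y_2y_3=2\beta/F\le4b/F.\tag{16}$$

Let $\eta_*=\big(b+\sqrt{b^2-B\ell^2/2}\,\big)/B$ be the outer zero of $g_0$. We claim that $y_2\ge\eta_*$.

Otherwise, choose $y$ with $y_2<y<\min(y_3,\eta_*)$. At a time $t$ after the rise, $\eta(t)<y$ and $g_t(y)<0$. Let $t_0$ be the last earlier time with $\eta=y$, or $t_0=0$ if there is none. In the first case, $g_{t_0}(y)\ge0$ because the electron is at $y$. In the second case, $g_0(y)\ge0$ because $g_0$ is concave and $\eta(0)<y<\eta_*$. By Eq. (15), $g(y)$ does not decrease between $t_0$ and $t$. This contradicts $g_t(y)<0$ and proves the claim.

Together with Eq. (16), the electron must escape if $F\eta_*^2\ge4b$. For $\ell\to0$, this condition becomes $b\ge4/a$, which gives the lower bound in Eq. (4).

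*Step.* For launch from the core, the jumps of $H$ and $\beta$ vanish, and $g(y)\to2b-By+Fy^2/2$. The electron starts at $\eta=0$. It escapes if this parabola has no zero, that is, for $b>1/a$, and it is confined for $b<1/a$. This is Eq. (5).

### From single atoms to the gas

For a spherical profile, Eq. (2) gives

$$\partial_t\mathbf E=QV\oint p(\mathbf X-Vt\boldsymbol\omega)\,\boldsymbol\omega\,d\Omega.$$

By symmetry, this vector is parallel to $\mathbf X$. Pair each $\boldsymbol\omega$ having $\boldsymbol\omega\cdot\mathbf X>0$ with $-\boldsymbol\omega$. The point $\mathbf X-Vt\boldsymbol\omega$ is the closer of the two to the center, so a non-increasing profile makes the radial component non-negative. The field thus rises monotonically in a fixed direction, and $\mathcal V=|\mathbf E_0|$. For $V=\infty$, it is a step for any cloud shape.

Let $\mathbf r^0(t)$ be the pure Coulomb orbit in this field with the same initial data. Since $\ell\ne0$, it stays away from the nucleus on $[0,T]$. Near this orbit, the force is Lipschitz continuous and is unaffected by a sufficiently small cutoff.

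For fixed $T$ and $\delta=\varepsilon^{1/9}$, we have $\Delta\to0$. Equation (3) and Grönwall's inequality then give $\mathbf r(T)-\mathbf r^0(T)\to0$ in probability.

The orbits $\mathbf r^0$ of different atoms are independent, with a distribution that does not depend on $\varepsilon$. By the law of large numbers, the ionized fraction asymptotically lies between the probabilities of $|\mathbf r^0(T)|>T$ and $|\mathbf r^0(T)|\ge T$.

Almost every orbit is either bounded or has $\eta\to\infty$ with bounded $\xi$. In the second case, $\ddot z\to-F$ and $r\sim Ft^2/2$. Both probabilities therefore tend to the escape probability as $T\to\infty$, which proves Eq. (6).

In a homogeneous sphere, $a=\alpha x$ with $x=|\mathbf X|/R$. Equations (7) and (8) follow from Result 2, Eq. (5) and

$$\int_0^13x^2\Big(1-\frac1{\alpha x}\Big)_+dx=\Phi(\alpha).$$

### Screening and stored energy

Let $q(x)$ be the net charge within the radius $xR$. The total charge is $Q$, and at most $N(1-x^3)$ ions lie outside this radius. Any electrons outside only increase $q$. Hence

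$$q(x)\ge N(x^3-1+f)\quad(x\le1),\qquad q(x)\ge Q\quad(x\ge1).\tag{17}$$

By Gauss's law, an atom can exist at radius $xR$ only if $q(x)\le Q_cx^2=Nfx^2/\alpha$. With Eq. (17), this requires $x^3-(f/\alpha)x^2\le1-f$, that is, $x\le s$. The root $s$ is unique, and $s<1$ for $\alpha>1$. The atom density nowhere exceeds its initial value, so that $S\le s^3$.

To attain the bound, ionize all atoms outside $sR$ and let their electrons neutralize the ions within $cR$, where $fc^3=(1-f)(1-s^3)$. Equation (10) implies $c<s$. The field vanishes in the core and increases to exactly $F_c$ at $sR$. This proves Result 4.

The electrostatic energy is $(e^2/2R)\int_0^\infty q(x)^2x^{-2}dx$. It initially equals $3Q^2e^2/5R$. By Eq. (17), it can never fall below the energy of a fully ionized shell around a neutral core,

$$\frac{3N^2e^2}{5R}\Big[1-\tfrac52(1-f)+\tfrac32(1-f)^{5/3}\Big].$$

Dividing the difference by the number $(1-f)N$ of Rydberg atoms gives Eq. (11).

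### Impact by escaping electrons

For straight paths, the number of photoelectrons passing through a unit area is largest at the center of the sphere, where it equals $3Q/4\pi R^2$. The binary-encounter cross section [16] for a target with mean kinetic energy $B$ is

$$\sigma=\frac{\pi e^4}{E_{\rm kin}}\Big[\frac1B-\frac1{E_{\rm kin}}+\frac{2B}{3}\Big(\frac1{B^2}-\frac1{E_{\rm kin}^2}\Big)\Big]\le\frac{5\pi e^4}{3BE_{\rm kin}}.$$

The product of the two is Eq. (12). At $B=65$ meV, 3PI gives $E_{\rm kin}=1.99$ eV. This estimate is not used in Results 1–4.

## Data availability

No data were generated. The experimental parameters are taken from ref. 7.

## Code availability

No code was used.
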